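\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dis}{\mathscr{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\title{Global classical solutions up to the energy-critical exponent and finite-time collapse for the spherically symmetric Navier--Stokes--Poisson equations on solid balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

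\begin{document}
\maketitle

\begin{abstract}
We study large spherically symmetric solutions of the compressible Navier--Stokes--Poisson equations on a ball, with pressure $\rho^\gamma$ and viscosities $\mu=\rho^\alpha$, $\lambda=(\alpha-1)\rho^\alpha$. In two dimensions, classical solutions are shown to be global for all $\frac12\le\alpha\le1$ and $\gamma>1$. In three dimensions they are global for $\frac23<\alpha\le1$ and $1<\gamma\le6\alpha-3$, provided that $\gamma>\frac43$ in the case of a gaseous star. The energy-critical endpoint $\gamma=6\alpha-3$ appears to be new even without the Poisson term. We also prove that the condition $\gamma>\frac43$ is sharp: for $\frac23<\alpha\le1$ and $1<\gamma\le\frac43$, the density of every star with sufficiently negative energy becomes unbounded in finite time. Global existence follows from comparison arguments that respect the scaling of the equations. Collapse follows from a virial inequality that is truncated in both space and velocity.
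\end{abstract}

\tableofcontents

\section{Introduction}

A viscous barotropic gas moving in its own gravitational or electric field is described by the Navier--Stokes--Poisson (NSP) system
\begin{equation}\label{nsp}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
\rho(\bu_t+\bu\cdot\nabla\bu)+\nabla P=-\rho\nabla\Phi+\dv(\mu(\rho)\mathbb D\bu)+\nabla(\lambda(\rho)\dv\bu),\\
\Delta\Phi=\kappa(\rho-\bar\rho).
\end{cases}
\end{equation}
The domain is the ball $\Omega=B_R\subset\mathbb R^N$, $N=2,3$. The constant $\bar\rho$ is the mean density, and $\mathbb D\bu$ is the symmetric part of $\nabla\bu$. The values $\kappa=1$, $-1$ and $0$ give gaseous stars, plasmas and the Navier--Stokes equations. We take
\begin{equation}\label{laws}
P=\rho^\gamma,\quad \mu=\rho^\alpha,\quad\lambda=(\alpha-1)\rho^\alpha,\qquad \gamma>1,\quad \frac{N-1}{N}\le\alpha\le1.
\end{equation}
The lower bound on $\alpha$ is the physical condition $\mu+N\lambda\ge0$. The initial and boundary conditions are
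\begin{equation}\label{ibc}
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),\qquad \bu|_{\partial\Omega}=0,\qquad\partial_n\Phi|_{\partial\Omega}=0,\qquad\int_\Omega\Phi\,d\mathbf x=0.
\end{equation}

The viscosities \eqref{laws} admit the entropy of Bresch, Desjardins and Lin \cite{BD,BDL}, called the BD entropy. For $\kappa=0$ it has led to a theory of large radial classical solutions in domains containing the origin. We refer to Huang--Meng--Zhang \cite{HMZ}, who extended earlier work of X.~Zhang, and to Chen--Zhang--Zhu \cite{CZZ1,CZZ2}, Gu--Huang \cite{GH} and Lei--Liang \cite{LL}. In three dimensions, \cite{CZZ1} covers $\alpha=1$, $1<\gamma<3$, and Q.~Lei \cite{Lei} covers $0.67661<\alpha<1$, $1<\gamma<6\alpha-3$. In two dimensions, K.~Li \cite{Li} covers $\frac12\le\alpha\le1$, $\gamma\ge1$, even without the BD relation. For a range of exponents with $\alpha>1$, Huang--Li \cite{HL} showed that vacuum can form at the wall.

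For $\kappa=\pm1$, Fan--Huang--Lei \cite{FHL} proved global existence for large radial data when
\begin{equation}\label{old}
\begin{aligned}
N=2:&\quad \tfrac12<\alpha\le1,\quad\gamma>2-\alpha;\\
N=3:&\quad \tfrac56<\alpha<1,\quad\tfrac43<\gamma<4\alpha-1-\alpha^2,\qquad\text{or}\qquad\alpha=1,\quad\tfrac43<\gamma<3.
\end{aligned}
\end{equation}
In the opposite direction, special collapsing solutions of the inviscid Euler--Poisson system are known for $\gamma=\frac43$ \cite{GW} and for $1<\gamma<\frac43$ \cite{GHJ,GHJS}. Yeung--Yuen \cite{YY} found explicit blow-up solutions of the NSP system with density-dependent viscosity. For $\kappa=0$, Chen--Liu--Zhu \cite{CLZ} constructed implosions for certain viscosity exponents below $\frac12$.

It is natural to ask whether all large radial solutions are global throughout the range \eqref{laws}. We show that this is true for $N=2$. For $N=3$ we answer the question in the whole region $\gamma\le6\alpha-3$. There the answer is yes for plasmas, and it is yes for stars exactly when $\gamma>\frac43$.

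Write $r=|\mathbf x|$, $\rho=\rho(r,t)$, $\bu=u(r,t)\mathbf x/r$, and
\[
m=N-1,\qquad D_t=\partial_t+u\partial_r,\qquad \dv\varphi=\varphi_r+\frac{m\varphi}{r},\qquad x(r,t)=\int_0^r\rho(r',t)\,(r')^m\,dr'.
\]
The total mass $M=x(R,t)=\bar\rho R^N/N$ is conserved, and \eqref{nsp} reduces to
\begin{equation}\label{radial}
\begin{cases}
D_t\rho=-\rho\dv u,\\[2pt]
\rho D_tu+P_r=(\alpha\rho^\alpha\dv u)_r-\dfrac{m}{r}u(\rho^\alpha)_r+\rho f,\\[6pt]
f:=-\Phi_r=-\kappa\Big(\dfrac{x}{r^m}-\dfrac{\bar\rho r}{N}\Big),
\end{cases}
\end{equation}
with $u(0,t)=u(R,t)=0$.

\section{Main results}

Integrals without limits are taken over $0<r<R$. We write $dV=r^m\,dr$ and $dx=\rho\,dV$. The energy is
\[
E=\cK+\cU-\frac\kappa2\int f^2\,dV,\qquad\cK=\frac12\int u^2\,dx,\qquad\cU=\frac1{\gamma-1}\int P\,dV.
\]

\begin{defi}[Classical solution]
A spherically symmetric solution of \eqref{nsp}--\eqref{ibc} is classical on $[0,T]$ if $\rho>0$ on $\overline\Omega\times[0,T]$ and, for each $\tau\in(0,T)$,
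\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];H^3),\quad\rho_t\in C([0,T];H^2),\quad\nabla\Phi\in C([0,T];H^4),\\
\bu\in C([0,T];H_0^1\cap H^3)\cap L^2(0,T;H^4)\cap L^\infty(\tau,T;H^4),\\
\bu_t\in C([0,T];H^1_0)\cap L^2(0,T;H^2)\cap L^\infty(\tau,T;H^2),\\
\bu_{tt}\in L^2(0,T;L^2)\cap L^\infty(\tau,T;L^2)\cap L^2(\tau,T;H^1).
\end{cases}
\end{equation}
It is global if this holds for every $T>0$.
\end{defi}

\begin{defi}[Admissible data]
Spherically symmetric data $(\rho_0,\bu_0)\in H^3(\Omega)$ are admissible if $\min_{\overline\Omega}\rho_0>0$, and if both $\bu_0$ and the value of $\bu_t|_{t=0}$ computed from \eqref{nsp} vanish on $\partial\Omega$.
\end{defi}

The last requirement is the usual compatibility condition. It is necessary for \eqref{class}, and also for the solution class of \cite{FHL}.

\subsection{Global classical solutions away from vacuum}

\begin{thm}[Global classical solutions for $N=2$]\label{thm2}
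Let $N=2$, $\kappa\in\{-1,0,1\}$ and
\[
\tfrac12\le\alpha\le1,\qquad\gamma>1.
\]
For all admissible data, \eqref{nsp}--\eqref{ibc} has a unique global classical solution. In particular, for each $T>0$ there is $C(T)$, depending on $T$ and the data, such that
\begin{equation}\label{bounds}
C(T)^{-1}\le\rho\le C(T)\quad\text{on }\Omega\times[0,T].
\end{equation}
\end{thm}

\begin{thm}[Global classical solutions for $N=3$]\label{thm3}
Let $N=3$, $\kappa\in\{-1,0,1\}$ and
\begin{equation}\label{range3}
\tfrac23<\alpha\le1,\qquad1<\gamma\le6\alpha-3.
\end{equation}
If $\kappa=1$, assume also that $\gamma>\frac43$, or that $\gamma=\frac43$ and $M\le M_0$ for a small constant $M_0(\alpha,R)>0$. For all admissible data, \eqref{nsp}--\eqref{ibc} has a unique global classical solution, and \eqref{bounds} holds.
\end{thm}

\begin{rmk}
These ranges strictly contain \eqref{old}. For $\kappa=0$, Theorem \ref{thm2} is known from \cite{Li}. Theorem \ref{thm3} with $\kappa=0$ lowers the threshold $0.67661$ of \cite{Lei} to the physical value $\frac23$. It also adds the endpoint $\gamma=6\alpha-3$, including $(\alpha,\gamma)=(1,3)$.
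\end{rmk}

\begin{rmk}
For $\kappa=0$ the equations are invariant under
\[
(\rho,\bu)\mapsto\big(n\rho,\,n^{\frac{\gamma-1}2}\bu\big)\big(n^{\frac{\gamma+1}2-\alpha}\mathbf x,\,n^{\gamma-\alpha}t\big),\qquad n>0.
\]
When $N=3$, this multiplies the energy and the BD entropy by $n^{(6\alpha-3-\gamma)/2}$. Thus \eqref{range3} is the entire subcritical and critical range. Global regularity in the supercritical range $\gamma>6\alpha-3$ is not settled here, apart from the negative result below.
\end{rmk}

The proof uses the effective velocity $w=u+\rho^{-1}(\rho^\alpha)_r$ and has three steps.

\textbf{Step 1.} As in \cite{HMZ,FHL}, the BD entropy gives a weighted bound for $\rho$ near the origin.

\textbf{Step 2.} We bound $u$ and $w$ by comparison with explicit functions. This replaces the $L^p$ estimates that restrict $\alpha$ in \cite{HMZ,Lei,FHL}. Pointwise estimates of the effective velocity go back at least to Haspot \cite{Has} in one dimension, and radial comparison arguments are used in \cite{HL,Li}. The bounds proved here depend on $\max\rho$ exactly as the scaling dictates. For plasmas, a further comparison controls the electric field.

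\textbf{Step 3.} These bounds show that a density peak has a definite width. If $N=2$ or $\gamma<6\alpha-3$, a high peak is then incompatible with Step 1. If $N=3$ and $\gamma=6\alpha-3$, each high peak dissipates a fixed amount of BD entropy in a very short time, which is also impossible.

\subsection{Finite-time collapse of gaseous stars}

\begin{thm}[Collapse for $N=3$]\label{thmc}
Let $N=3$, $\kappa=1$ and
\begin{equation}\label{rangec}
\tfrac23<\alpha\le1,\qquad1<\gamma\le\tfrac43.
\end{equation}
There are positive constants $H_0$ and $C$, depending only on $\alpha,\gamma,R,M$, with the following property. For all admissible data of mass $M$ with $E(0)\le-H_0$, the maximal existence time $T^*$ of the classical solution satisfies
\[
T^*\le C|E(0)|^{-\frac{\gamma-1}{4}},\qquad\text{and}\qquad\limsup_{t\uparrow T^*}\|\rho(t)\|_{L^\infty}=\infty.
\]
Smooth data of this kind exist for every $M>0$ if $\gamma<\frac43$. If $\gamma=\frac43$, they exist whenever $M$ exceeds the Chandrasekhar mass $M_{\rm ch}$ defined in \eqref{ch}.
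\end{thm}

\begin{rmk}
Within \eqref{range3}, all admissible stars therefore evolve globally if and only if $\gamma>\frac43$. For $\gamma=\frac43$ we do not identify the threshold mass.
\end{rmk}

In the classical virial identity the kinetic energy has the wrong sign for proving collapse. We replace $\int ru\,dx$ by a localized version of $\int\arctan(ru)\,dx$. The resulting errors are absorbed by the viscous dissipation where the density is moderate, and by a pressure estimate where it is large. It follows that $|E|$ must keep doubling, and that the doubling times have a finite sum. The spatial localization follows an idea of Ogawa--Tsutsumi \cite{OT} for the Schr\"odinger equation. The pressure estimate is a weighted radial form of the one of Lions \cite{Lions}.

\section{Preliminary}

Set
\[
q=\frac{(\rho^\alpha)_r}{\rho},\qquad w=u+q,\qquad\nu=\alpha\rho^{\alpha-1},\qquad K=\frac\gamma\alpha\rho^{\gamma-\alpha},\qquad\cL u=u_{rr}+\frac{m}{r}u_r-\frac{m}{r^2}u.
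\]
The continuity equation gives $D_t\rho^\alpha=-\alpha\rho^\alpha\dv u$. Differentiating in $r$, we find $\rho D_tq=-(\alpha\rho^\alpha\dv u)_r+m\rho uq/r$. Hence \eqref{radial} yields
\begin{align}
D_tu&=\nu\cL u+q\Big(\alpha u_r-(1-\alpha)\frac{mu}{r}-K\Big)+f,\label{ueq}\\
D_tw&=K(u-w)+f.\label{weq}
\end{align}
With $\mathbf q=q\,\mathbf x/r$, the vector form of \eqref{ueq} is
\begin{equation}\label{heat}
\bu_t-\nu\Delta\bu=\mathbf F:=(\mathbf q-\bu)\cdot\nabla\bu+(\alpha-1)\mathbf q\dv\bu-K\mathbf q-\nabla\Phi.
\end{equation}
This equation is uniformly parabolic as long as $\rho$ and $\rho^{-1}$ are bounded, also when $\alpha=\frac{N-1}{N}$. The field is of lower order, because $\|\nabla\Phi\|_{H^{j+1}}\le C\|\rho\|_{H^j}$ and $\nabla\Phi_t=-\kappa\rho\bu$. We use the standard local theory in the following form; see \cite[Lemma 3.1]{FHL}, and \cite[Proposition 2.1]{Li} for the iteration scheme.

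\begin{lema}\label{local}
For admissible data, \eqref{nsp}--\eqref{ibc} has a unique classical solution on some interval $[0,T_0]$. The time $T_0>0$ depends only on the parameters, an upper bound for $\|(\rho_0,\bu_0)\|_{H^3}$ and a positive lower bound for $\rho_0$.
\end{lema}

Let $T^*$ be the maximal existence time. By \eqref{class}, $u$ and $w$ are continuous on $[0,R]\times[0,T^*)$. Their first derivatives and $u_{rr}$ are continuous for $r>0$. This justifies the pointwise arguments below.

The next lemma is the $L^6$ case of the parabolic estimate \cite[Ch.~IV, Theorem 9.1]{LSU} and the embedding \cite[Ch.~II, Lemma 3.3]{LSU}.

\begin{lema}\label{lsu}
Let $Q=\Omega\times(0,T)$, and let $\nu$ be positive and continuous on $\overline Q$. If $v\in W^{2,1}_6(Q)$ vanishes on $\partial\Omega\times(0,T)$, then
\[
\|\nabla v\|_{L^\infty(Q)}+\|v\|_{W^{2,1}_6(Q)}\le C\big(\|v_t-\nu\Delta v\|_{L^6(Q)}+\|v(\cdot,0)\|_{W^{2,6}}\big).
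\]
The constant depends only on $\Omega$, positive upper and lower bounds for $T$ and $\nu$, and the modulus of continuity of $\nu$.
\end{lema}

\begin{lema}\label{transport}
Suppose that $D_tz\ge K(u-z)-\phi'(t)$ and $u\ge-\phi(t)$ for $0\le t\le t_1$, and that $z(\cdot,0)\ge-\phi(0)$. Then $z\ge-\phi(t)$ for $0\le t\le t_1$. The same holds with $(u-z,u,z)$ replaced by $(z-u,-u,-z)$.
\end{lema}

\begin{proof}
Integrate $D_t(z+\phi)\ge-K(z+\phi)$ along particle paths. The second statement is proved in the same way.
\end{proof}

Finally, we record three integral identities. If $\varphi\,\mathbf x/r$ is a Lipschitz field vanishing on $\partial\Omega$, then
\begin{equation}\label{weak}
\int\varphi D_tu\,dx=\int P\dv\varphi\,dV+\int\varphi f\,dx-\cV(\varphi),
\end{equation}
where
\[
\cV(\varphi)=\int\rho^\alpha\Big(u_r\varphi_r+\frac{mu\varphi}{r^2}-(1-\alpha)\dv u\,\dv\varphi\Big)dV.
\]
Take $\varphi=u$ and use $f_t=\kappa\rho u$. Since $(\dv u)^2\le N(u_r^2+mu^2/r^2)$, we obtain
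\begin{equation}\label{energy}
E'=-\Dis,\qquad\Dis:=\cV(u)\ge(N\alpha-m)\int\rho^\alpha\Big(u_r^2+\frac{mu^2}{r^2}\Big)dV\ge0.
\end{equation}
Next multiply \eqref{weq} by $w$, and use $\rho Kq=P_r$ and $\int qf\,dx=\int\rho^\alpha\Delta\Phi\,dV$. With $s=\gamma+\alpha-1$, this gives the BD identity
\begin{equation}\label{bd}
\frac{d}{dt}\Big(\frac12\int w^2dx+\cU-\frac\kappa2\int f^2dV\Big)+\frac{4\alpha\gamma}{s^2}\int|(\rho^{s/2})_r|^2dV=\kappa\int\rho^\alpha(\rho-\bar\rho)\,dV.
\end{equation}

\section{Global classical solutions away from vacuum}

Throughout this section we assume that $T^*<\infty$. The constants $C$ and $c$ may depend on the parameters, the data and $T^*$, but not on $t$ or $T$ in $[0,T^*)$.

\subsection{A priori estimates: lower-order estimates}

Put $g(t)=1+\int|(\rho^{s/2})_r|^2dV$.

\begin{lema}\label{basic}
Under the assumptions of Theorem \ref{thm2} or Theorem \ref{thm3},
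\[
\sup_{t<T^*}\int(u^2+w^2)\,dx+\int_0^{T^*}g\,dt\le C.
\]
\end{lema}

\begin{proof}
We have $\int\rho^\alpha(\rho-\bar\rho)dV=\int(\rho^\alpha-\bar\rho^\alpha)(\rho-\bar\rho)dV\ge0$. For $\kappa\le0$ the claim therefore follows directly from \eqref{energy} and \eqref{bd}.

Let $\kappa=1$, and let $C'$ denote constants independent of the data. Take $p=\frac65$ if $N=3$, and $p>1$ close to $1$ if $N=2$. Testing the Poisson equation with $\Phi$ and using the Sobolev and H\"older inequalities, we get
\begin{equation}\label{pot}
\int f^2dV\le C'\|\rho\|_{L^p}^2\le C'M^{2-j\gamma}\,\cU^{j},\qquad j=\frac{2(1-1/p)}{\gamma-1}.
\end{equation}
Take $\theta=\frac23$ if $N=3$, and $\theta\in(\max\{0,2-\gamma\},1)$ if $N=2$. Since $\rho\le2\bar\rho$ on at least half of $\Omega$, the H\"older and Sobolev--Poincar\'e inequalities give
\begin{equation}\label{gn}
\int\rho^{s+\theta}dV\le C'M^\theta\|\rho^{s/2}\|^2_{L^{2/(1-\theta)}}\le C'M^\theta g+C.
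\end{equation}
If $N=2$ or $\gamma>\frac43$, then $j<1$ and $s+\theta>1+\alpha$. Young's inequality yields
\begin{equation}\label{absorb}
\int f^2dV\le\cU+C,\qquad\int\rho^{1+\alpha}dV\le\frac{2\alpha\gamma}{s^2}g+C.
\end{equation}
If $N=3$ and $\gamma=\frac43$, then $j=1$ and $s+\theta=1+\alpha$. Both \eqref{pot} and \eqref{gn} then carry the factor $M^{2/3}$, so \eqref{absorb} holds for $M\le M_0$. Inserting \eqref{absorb} into the time integrals of \eqref{energy} and \eqref{bd} proves the lemma.
\end{proof}

Let $b=\gamma$ if $N=2$, and $b=2\alpha-1$ if $N=3$. Let $h(t)=\max_r\max\{-f(r,t),0\}$.

\begin{lema}\label{weighted}
Under the assumptions of Theorem \ref{thm2} or Theorem \ref{thm3},
\begin{equation}\label{H}
\begin{cases}
r\rho^b\le C,\qquad\displaystyle\int_0^{T^*}h\,dt\le C,\\[6pt]
|f|\le C\quad\text{if }\alpha=1,\\[2pt]
f\le C\quad\text{if }(N,\kappa)\ne(3,-1).
\end{cases}
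\end{equation}
Moreover, if $N=3$, then
\begin{equation}\label{rg}
r\rho^s\le Cg(t).
\end{equation}
\end{lema}

\begin{proof}
At each time there is $r_*\in[R/2,R]$ with $\rho(r_*,t)\le2\bar\rho$. For any radial function $F$,
\[
|F(r)-F(r_*)|^2\le\Big|\int_r^{r_*}\frac{dr'}{(r')^m}\Big|\int F_r^2\,dV.
\]
Taking $F=\rho^{s/2}$ gives \eqref{rg}. By Lemma \ref{basic}, $\alpha^2\int\rho^{2\alpha-3}\rho_r^2\,dV=\int q^2dx\le C$. So we may also take $F=\rho^{\alpha-1/2}$, or $F=\log\rho$ when $\alpha=\frac12$. This gives $F\le Cr^{-1/2}$ for $N=3$ and $F\le C(\log(2R/r))^{1/2}$ for $N=2$. In both cases $r\rho^b\le C$.

If $N=2$ or $\alpha=1$, then $b\ge1$. Hence $\rho\le C/r$, and so $|f|\le C$. In general $\kappa f\le C$ by \eqref{radial}. It only remains to bound $h$ when $N=3$ and $\kappa=1$. In that case $s>1$, so \eqref{rg} gives $\rho\le Cg/r$. Therefore $h\le\max_r(x/r^2)\le Cg$.
\end{proof}

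Fix $T<T^*$ and let $\Lambda=\max_{[0,R]\times[0,T]}\rho$. If \eqref{H} holds, then $(r+\Lambda^{-b})\rho^b\le C$ for $t\le T$. Hence, with a fixed constant $C_0$,
\[
K\le k(r):=C_0(r+\Lambda^{-b})^{-(\gamma-\alpha)/b}.
\]
Define a velocity scale and a length scale by
\begin{equation}\label{scales}
A=1+\int_0^Rk\,dr,\qquad\ell=\frac{\Lambda^{\alpha-1}}{A}.
\end{equation}
Since $k$ is decreasing,
\begin{equation}\label{kA}
rK\le rk\le A,\qquad r^2|k'|\le\frac{\gamma-\alpha}{b}A.
\end{equation}

\begin{prop}\label{velocity}
Assume only \eqref{laws} and \eqref{H}. Then on $[0,R]\times[0,T]$,
\[
u\ge-CA,\qquad w\ge-CA,\qquad u\le CA\Big(1+\frac r\ell\Big).
\]
\end{prop}

\begin{proof}
Each barrier below is strict at $t=0$, $r=0$ and $r=R$. So if $u$ crosses it, there is a first contact point with $t>0$ and $0<r<R$.

\medskip\noindent\textbf{Case 1: $\alpha<1$.}

\emph{Step 1: lower bounds.} Let
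\[
\phi(t)=C_1A+\int_0^t(h+1)\,dt',\qquad C_1=\|u_0\|_{L^\infty}+\|w_0\|_{L^\infty}+\frac1{1-\alpha}.
\]
Suppose that $u$ touches $-\phi$. By \eqref{weq} and Lemma \ref{transport}, $w\ge-\phi$ up to the first contact time. At the contact point we therefore have $q\ge0$. We also have $u_r=0$, $\cL u\ge0$ and $u_t\le-\phi'$ there. Now \eqref{ueq} and \eqref{kA} give
\[
-h-1\ge D_tu\ge q\Big(\frac{(1-\alpha)m\phi}{r}-K\Big)+f\ge-h,
\]
a contradiction. Hence there is $A_1=CA\ge1$ such that
\begin{equation}\label{A1}
u\ge-A_1,\qquad w\ge-A_1,\qquad rK\le A_1.
\end{equation}

\emph{Step 2: the bound $rf\le CA^2$.} By \eqref{H}, only the case $N=3$, $\kappa=-1$ needs proof. Here $x/r^2-C\le f\le x/r^2$, so it suffices to bound $x/r$. Let $z=w-x/(2A_1r)$. Using $D_tx=0$ and \eqref{A1}, we find
\[
D_tz=K(u-z)+f-\frac{(rK-u)\,x}{2A_1r^2}\ge K(u-z)-C.
\]
Since $z(\cdot,0)\ge-C$, Lemma \ref{transport} gives
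\begin{equation}\label{wx}
w\ge\frac{x}{2A_1r}-CA.
\end{equation}
Let $S$ be the maximum of $x/r$ on $[0,R]\times[0,T]$. It is not attained at $r=0$. If it is attained at $t=0$ or $r=R$, then $S\le C$. Otherwise the function $x-Sr$ has a maximum at the same point, and there
\[
0\le x_t=-\rho ur^2,\qquad0\ge x_{rr}=r^2\rho_r+2r\rho.
\]
Thus $u\le0$ and $q<0$, so $w<0$. Then \eqref{wx} gives $S\le CA^2$.

\emph{Step 3: upper bound.} Enlarge the constant in $A_1=CA$ so that, in addition to \eqref{A1}, we have $rf\le A_1^2$ and $u_0<A_1$. Put
\[
\ell_1=\frac{\alpha\Lambda^{\alpha-1}}{A_1},\qquad\beta=\frac{m(1-\alpha)}{\alpha},\qquad y=B\Big(\frac r{\ell_1}\Big)^\beta,\qquad\phi(r)=A_1(1+y),
\]
with $B>0$ to be chosen. Then $\nu\ge A_1\ell_1$. The condition $\alpha\ge\frac{N-1}{N}$ says precisely that $\beta\le1$. Consequently
\[
\cL\phi=\frac{A_1}{r^2}\big((\beta-1)(\beta+m)y-m\big)\le-\frac{A_1}{r^2},\qquad\alpha\phi'-(1-\alpha)\frac{m\phi}{r}=-\frac{\alpha\beta A_1}{r}.
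\]
At a first contact point of $u$ with $\phi$ we have $u_r=\phi'$, $\cL u\le\cL\phi$ and $u_t\ge0$. Also $-q=\phi-w\le2\phi$ there. By \eqref{ueq},
\[
\phi\phi'\le D_tu\le-\frac{A_1^2\ell_1}{r^2}+2\phi\Big(\frac{\alpha\beta A_1}{r}+K\Big)+\frac{A_1^2}{r}\le-\frac{A_1^2\ell_1}{r^2}+\frac{5A_1\phi}{r}.
\]
Multiplying by $r/A_1^2$, we obtain
\[
\beta y(1+y)+\frac{\ell_1}{r}\le5(1+y).
\]
Thus $y\le5/\beta$ and $\ell_1/r\le30/\beta$, so $B=y(\ell_1/r)^\beta\le150/\beta^2$. With $B=151/\beta^2$ there is no contact. Hence $u\le\phi\le CA(1+r/\ell)$.

\medskip\noindent\textbf{Case 2: $\alpha=1$.}

Now \eqref{ueq} reads $D_tu=\cL u+q(u_r-K)+f$, and $f$ is bounded. Let
\[
I(r)=\int_0^rk\,dr'\le A,\qquad a(t)=C_1A+(1+\sup|f|)\,t,
\]
where $C_1=1+\frac{\gamma-1}{b}+\|u_0\|_{L^\infty}+\|w_0\|_{L^\infty}$. We use the barriers
\[
\phi_+=a(t)+I(r),\qquad\phi_-=-a(t)-I(R)+I(r).
\]
By \eqref{kA}, $\cL\phi_+=k'+m(rk-\phi_+)/r^2\le0$ and $\cL\phi_-\ge k'+a/r^2\ge0$. At a contact point with either barrier we have $u_r=k$, and so $0\le u_r-K\le k$.

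Up to a first contact with $\phi_+$, Lemma \ref{transport} gives $w\le a+I(R)$. So $q\le A\le\phi_+$ at the contact point, and
\[
a'+\phi_+k\le D_tu\le\phi_+k+f.
\]
Up to a first contact with $\phi_-$, the same lemma gives $w\ge-a-I(R)$. So $q\ge-A\ge\phi_-$ at the contact point, and
\[
-a'+\phi_-k\ge D_tu\ge\phi_-k+f.
\]
Both contradict $a'>\sup|f|$. Hence $|u|+|w|\le CA$.
\end{proof}

\begin{prop}\label{upper}
Under the assumptions of Theorem \ref{thm2} or Theorem \ref{thm3}, $\rho$ is bounded on $[0,R]\times[0,T^*)$.
\end{prop}

\begin{proof}
Suppose not. Then there are a sequence of times $T\uparrow T^*$ and points $r_0=r_0(T)$ with $\rho(r_0,T)=\Lambda\to\infty$. By \eqref{H}, $r_0\le C\Lambda^{-b}$. By \eqref{scales},
\[
A\le C\big(\log\Lambda+\Lambda^{\gamma-\alpha-b}\big),\qquad\ell\Lambda^b=\frac{\Lambda^{b+\alpha-1}}{A},
\]
and $b+\alpha-1>0$. There are two possibilities.
\begin{itemize}
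\item[(i)] $N=2$, or $N=3$ and $\gamma<6\alpha-3$. Then $\gamma-\alpha-b<b+\alpha-1$, so $\ell\Lambda^b\to\infty$.
\item[(ii)] $N=3$ and $\gamma=6\alpha-3$. Then $\gamma-\alpha-b=3\alpha-2>0$. So $A$ is comparable to $\Lambda^{3\alpha-2}$, and $\ell$ is comparable to $\Lambda^{-b}=\Lambda^{1-2\alpha}$.
\end{itemize}
In both cases $r_0\le C\ell$. Let $r_1=\min\{r_0+\ell,R\}$. Proposition \ref{velocity} gives $q=w-u\ge-CA$ on $[r_0,r_1]$. This means that $(\rho^{\alpha-1})_r\le CA$ if $\alpha<1$, and that $(\log\rho)_r\ge-CA$ if $\alpha=1$. Integrating from $r_0$ and using $A\ell=\Lambda^{\alpha-1}$, we get
\begin{equation}\label{peak}
\rho(r,T)\ge c\Lambda\qquad\text{for }r_0\le r\le r_1.
\end{equation}
By \eqref{H}, it follows that $\min\{\ell,R\}\Lambda^b\le r_1\Lambda^b\le C$. This excludes (i).

In case (ii), both $\ell$ and $\ell/A$ tend to zero. For large $\Lambda$ we thus have $r_1=r_0+\ell$, and \eqref{peak} gives $x(r_1,T)\ge c\Lambda\ell^3$. Follow the particle at $(r_1,T)$ backward in time. Since $u\ge-CA$, it stays in $\{r\le C\ell\}$ for $T-\ell/A\le t\le T$. The mass that it encloses is constant. For these $t$, \eqref{rg} therefore gives
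\[
c\Lambda\ell^3\le C\int_0^{C\ell}\Big(\frac{g(t)}{r}\Big)^{1/s}r^2\,dr\le Cg(t)^{1/s}\ell^{3-1/s}.
\]
That is, $g(t)\ge c\Lambda^s\ell$. Since $s=7\alpha-4$,
\[
\int_{T-\ell/A}^Tg\,dt\ge\frac{c\Lambda^s\ell^2}{A}\ge c\Lambda^{(7\alpha-4)+(2-4\alpha)-(3\alpha-2)}=c.
\]
The lengths of these intervals tend to zero, which contradicts $g\in L^1(0,T^*)$.
\end{proof}

\begin{prop}\label{lower}
Assume only \eqref{laws}. If $\rho$ is bounded on $[0,R]\times[0,T^*)$, then so are $u$, $\rho^{-1}$ and $\rho_r$.
\end{prop}

\begin{proof}
Now $|f|\le C$, so \eqref{H} holds. Also $A\le C$ and $\ell\ge c$. Proposition \ref{velocity} gives $|u|\le C$, and then Lemma \ref{transport} gives $|w|\le C$. So $|q|\le C$. Hence $\rho^{\alpha-1}$, or $\log\rho$ if $\alpha=1$, is uniformly Lipschitz in $r$. At each time $\rho$ takes the value $\bar\rho$ somewhere, and therefore $\rho\ge c$. Finally, $\rho_r=\rho q/\nu$ is bounded.
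\end{proof}

\subsection{A priori estimates: higher-order estimates}

\begin{prop}\label{criterion}
Assume only \eqref{laws}. If $T^*<\infty$, then $\limsup_{t\uparrow T^*}\|\rho(t)\|_{L^\infty}=\infty$.
\end{prop}

\begin{proof}
Suppose that $\rho$ is bounded. By Proposition \ref{lower}, so are $\bu$, $\rho^{-1}$ and $\nabla\rho$. Testing the continuity equation with a bump function of width $\delta$ gives
\[
|\rho(\mathbf x,t)-\rho(\mathbf x,t')|\le C\delta+C|t-t'|/\delta.
\]
So $\nu$ is uniformly continuous on $\overline\Omega\times[0,T^*)$. In \eqref{heat} we have $|\mathbf F|\le C(1+|\nabla\bu|)$. Apply Lemma \ref{lsu} to each component of $\bu$, and absorb $\|\nabla\bu\|_{L^6}$ by interpolation. This gives
\begin{equation}\label{lip}
\|\nabla\bu\|_{L^\infty(\Omega\times(0,T^*))}+\|\bu_t\|_{L^6(\Omega\times(0,T^*))}\le C.
\end{equation}

Let $Y=1+\|\rho\|_{H^3}^2+\|\nabla\bu_t\|_{L^2}^2$. The field $\nu^{-1}\mathbf F$ is a smooth function of the bounded quantities $\rho,\rho^{-1},\nabla\rho,\bu,\nabla\bu,\nabla\Phi$. Moser's inequality therefore gives
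\[
\|\nu^{-1}\mathbf F\|_{H^j}\le C\big(1+\|\rho\|_{H^{j+1}}+\|\bu\|_{H^{j+1}}\big),\qquad j=0,1,2.
\]
Apply elliptic regularity to $\Delta\bu=\nu^{-1}(\bu_t-\mathbf F)$ for $j=0,1,2$ in turn. Using $\||\bu_t||\nabla^2\rho|\|_{L^2}\le C\|\bu_t\|_{L^3}\|\rho\|_{H^3}$, we obtain
\begin{equation}\label{ell}
\|\bu\|_{H^3}\le CY^{1/2},\qquad\|\bu\|_{H^4}\le C\|\bu_t\|_{H^2}+C(1+\|\bu_t\|_{L^3})Y^{1/2}.
\end{equation}
The continuity equation gives $|\rho_t|\le C$ and $\|\nabla\rho_t\|_{L^2}\le CY^{1/2}$. Hence
\[
\|\bu_{tt}-\nu\Delta\bu_t\|_{L^2}=\|\nu_t\Delta\bu+\mathbf F_t\|_{L^2}\le CY^{1/2}.
\]
Testing with $-\Delta\bu_t$, we find
\[
\frac{d}{dt}\|\nabla\bu_t\|_{L^2}^2+c\|\bu_t\|_{H^2}^2\le CY.
\]
The usual $H^3$ estimate for the continuity equation is
\[
\frac{d}{dt}\|\rho\|_{H^3}^2\le C\big(\|\nabla\bu\|_{L^\infty}\|\rho\|_{H^3}+\|\rho\|_{W^{1,\infty}}\|\bu\|_{H^4}\big)\|\rho\|_{H^3}.
\]
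Adding these and using \eqref{ell}, we arrive at $Y'\le C(1+\|\bu_t\|_{L^3})Y$. By \eqref{lip} and Gronwall's inequality, $Y$ is bounded. So $\|(\rho,\bu)\|_{H^3}$ is bounded on $[0,T^*)$. Lemma \ref{local}, applied at a time close to $T^*$, then extends the solution beyond $T^*$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}

If $T^*$ were finite, Propositions \ref{upper} and \ref{criterion} would contradict each other. Hence $T^*=\infty$. Uniqueness is part of Lemma \ref{local}. The bound \eqref{bounds} holds because $\rho$ is positive and continuous on $\overline\Omega\times[0,T]$. \qed

\section{Finite-time collapse of gaseous stars}

In this section $N=3$, $\kappa=1$, and \eqref{rangec} holds. Constants now depend only on $\alpha,\gamma,R,M$.

\subsection{A priori estimates: a truncated virial inequality}

Let $\cW=\int(x/r)\,dx$. We have $f=-x/r^2+Mr/R^3$. Integration by parts gives $\frac12\int x^2r^{-2}dr=\cW-M^2/(2R)$. Expanding $f^2$ and using $0\le x\le M$, we obtain
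\begin{equation}\label{W}
\cW-\frac{M^2}{R}\le\frac12\int f^2dV\le\cW.
\end{equation}
Since $\gamma\le\frac43$, we have $\cU\ge3\int P\,dV$. Therefore
\begin{equation}\label{WE}
-\cW\le E-\cK-3\int P\,dV.
\end{equation}

Let $0<L\le L_0$, where $L_0\le\frac14\min\{1,R\}$ is a small constant that will be decreased finitely many times. Set
\[
\sigma=\frac{\gamma-1}{4}\le\frac1{12},\qquad\ep=L^\sigma,\qquad G=|u_r|+\frac{|u|}{r},\qquad Z=\min\{u^2,r^{-2}\}.
\]
Because $\frac23<\alpha\le1$, \eqref{energy} and the conservation of mass give the first two bounds in
\begin{equation}\label{G}
\int\rho^\alpha G^2dV\le C\Dis,\qquad\int\rho^\alpha dV\le C,\qquad|\cV(\varphi)|\le C\int\rho^\alpha G\Big(|\varphi_r|+\frac{|\varphi|}{r}\Big)dV.
\end{equation}
The third follows from the definition of $\cV$.

Choose a smooth function $a(r)$ that equals $r$ on $[0,L]$, increases to its maximum, then decreases, and vanishes for $r\ge2L$. We may arrange that $0\le a\le r$ and $-C\le a'\le1$. Note that $a\ge r/2$ wherever $a'>0$. Define
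\[
J_1=\int\arctan(au)\,dx.
\]

\begin{lema}\label{J1}
For $0<t<T^*$,
\[
J_1'\le E-\cK-3\int_{2L}^RP\,dV+C\int_0^{2L}\big(\rho Z+\ep^{-1}r^4\rho^{2\gamma-\alpha}\big)dV+C\ep\Dis+\frac CL.
\]
\end{lema}

\begin{proof}
Put $\omega=(1+a^2u^2)^{-1}$ and $\varphi=a\omega$. By \eqref{weak},
\[
J_1'=\int\omega a'u^2dx+\int P\dv\varphi\,dV+\int\varphi f\,dx-\cV(\varphi).
\]
All four integrands vanish for $r\ge2L$. In the first, $\omega a'u^2\le4Z$ by the choice of $a$.

Since $|\omega_r|\le|(au)_r|\le CrG$, we have
\[
\dv\varphi\le3+Cr^2G,\qquad|\varphi_r|+\frac{|\varphi|}{r}\le C(1+r^2G).
\]
Using $r^2PG\le\ep\rho^\alpha G^2+\ep^{-1}r^4\rho^{2\gamma-\alpha}$ and \eqref{G}, we get
\begin{gather*}
\int P\dv\varphi\,dV\le3\int_0^{2L}P\,dV+C\ep\Dis+C\int_0^{2L}\ep^{-1}r^4\rho^{2\gamma-\alpha}dV,\\
|\cV(\varphi)|\le C(\ep+L^2)\Dis+\frac C\ep\le C\ep\Dis+\frac CL.
\end{gather*}
For $r\le L$ we have $1-\omega\le r^2Z$. Hence
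\[
\int\varphi f\,dx\le-\int_{\{r\le L\}}\omega\,\frac xr\,dx+C\le-\cW+C\int_0^L\rho Z\,dV+\frac CL.
\]
Adding these bounds and using \eqref{WE} proves the lemma.
\end{proof}

To absorb the integral over $(0,2L)$, define a weight $\Theta$ by
\begin{equation}\label{Theta}
\frac1\Theta=\frac{1}{r^4\rho}+\frac{1}{\ep\rho^{\gamma-\alpha}}.
\end{equation}
By \eqref{rangec}, $0<\gamma-\alpha<\frac23<\alpha$. For $r\le3L$ we then have
\begin{equation}\label{Tb}
\Theta\le r^4\rho,\qquad\Theta\le\ep\rho^{\gamma-\alpha},\qquad\Theta\le\ep\rho^\alpha.
\end{equation}
The third bound follows from the first if $\rho\le1$, and from the second if $\rho\ge1$.

\begin{lema}\label{pointwise}
For $0<r\le2L$,
\[
\rho Z+\ep^{-1}r^4\rho^{2\gamma-\alpha}\le C\ep\,\Theta P+\ep\rho^\alpha G^2+1.
\]
\end{lema}

\begin{proof}
Consider the second term first. If $\rho\le1/L$, it is at most $16L^{2-\sigma}\le1$, because $0<2\gamma-\alpha\le2$. If $\rho\ge1/L$, then by \eqref{Theta},
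\[
\frac{\ep^{-1}r^4\rho^{2\gamma-\alpha}}{\Theta P}=\ep^{-1}\rho^{\gamma-\alpha-1}+\ep^{-2}r^4\le L^{\frac13-\sigma}+16L^{4-2\sigma}\le17\ep.
\]

Now consider the first term. If $r^2\rho^{1-\alpha}\le\ep$, then $\rho Z\le\rho u^2\le\ep\rho^\alpha G^2$. Otherwise $r^{-2}<\ep^{-1}\rho^{1-\alpha}$. In particular $\rho^{1-\alpha}>\ep/(4L^2)\ge1/L$, which forces $\rho\ge1/L$. Since $3-3\alpha\le1$ and $\gamma-1=4\sigma$,
\[
\frac{\rho Z}{\Theta P}\le r^{-6}\rho^{-\gamma}+\ep^{-1}r^{-2}\rho^{1+\alpha-2\gamma}\le\ep^{-3}\rho^{3-3\alpha-\gamma}+\ep^{-2}\rho^{2-2\gamma}\le\ep^{-3}L^{4\sigma}+\ep^{-2}L^{8\sigma}\le2\ep.\qedhere
\]
\end{proof}

Let $\zeta(r)\in[0,1]$ be smooth, with $\zeta=1$ on $[0,2L]$, $\zeta=0$ for $r\ge3L$, and $|\zeta'|\le C/L$. Define
\[
y(r,t)=\int_0^r\Theta\,dV,\qquad\psi=\frac{\zeta y}{r^2},\qquad J_2=\int\psi u\,dx.
\]

\begin{lema}\label{J2}
For $0<t<T^*$ we have $|J_2|\le C\cK^{1/2}$ and
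\[
J_2'\ge\frac12\int_0^{2L}\Theta P\,dV-CL\int_{2L}^RP\,dV-\frac12\cK-C\ep\Dis-C.
\]
\end{lema}

\begin{proof}
By \eqref{Tb}, $y\le Mr^4$. Thus $0\le\psi\le Mr^2$, which gives the bound on $J_2$ and also $|\psi f|\le C$. Since $\dv\psi=\zeta\Theta+\zeta'y/r^2$,
\[
\int P\dv\psi\,dV\ge\int\zeta\Theta P\,dV-CL\int_{2L}^RP\,dV,\qquad|\psi_r|+\frac\psi r\le\zeta\Theta+CL.
\]
By \eqref{G}, Young's inequality and the second bound in \eqref{Tb},
\begin{align*}
|\cV(\psi)|&\le\frac12\int\zeta\Theta P\,dV+C\int\zeta\Theta\rho^{2\alpha-\gamma}G^2dV+CL\int\rho^\alpha G\,dV\\
&\le\frac12\int\zeta\Theta P\,dV+C\ep\Dis+C.
\end{align*}

It remains to estimate $D_t\psi$. We have $\rho/\Theta=r^{-4}+\ep^{-1}\rho^{1+\alpha-\gamma}$. Since $D_tr=u$ and $D_t\rho=-\rho\dv u$, it follows that $|D_t(\Theta/\rho)|\le CG\,\Theta/\rho$. Now $y$ is the integral of $\Theta/\rho$ over the enclosed mass, and $D_t$ is the time derivative at fixed $x$. For $r\le3L$, the third bound in \eqref{Tb} therefore gives
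\[
|D_ty|\le C\int_0^r\Theta G\,dV\le Cy^{1/2}\Big(\int_0^r\Theta G^2dV\Big)^{1/2}\le Cr^2(\ep\Dis)^{1/2}.
\]
Also $|(\zeta r^{-2})'|\,y\le CL$. Hence $|D_t\psi|\le CL|u|+C(\ep\Dis)^{1/2}$, and
\[
\Big|\int uD_t\psi\,dx\Big|\le CL\cK+C(\ep\Dis\,\cK)^{1/2}\le\frac12\cK+C\ep\Dis.
\]
The lemma follows from $J_2'=\int uD_t\psi\,dx+\int\psi D_tu\,dx$ and \eqref{weak}.
\end{proof}

\begin{prop}\label{virial}
There are $L_0>0$ and $C_*>0$ such that, for each $L\in(0,L_0]$, the function $J=J_1-J_2$ satisfies
\[
|J|\le C_*(1+\cK^{1/2}),\qquad J'\le E-\frac12\cK+C_*L^\sigma\Dis+\frac{C_*}{L}\qquad\text{on }(0,T^*).
\]
\end{prop}

\begin{proof}
The first bound follows from $|J_1|\le\pi M/2$ and Lemma \ref{J2}. By Lemmas \ref{J1}--\ref{J2} and \eqref{G},
\[
J'\le E-\frac12\cK-(3-CL)\int_{2L}^RP\,dV-\Big(\frac12-C\ep\Big)\int_0^{2L}\Theta P\,dV+C\ep\Dis+\frac CL.
\]
For small $L_0$, both pressure terms are nonpositive.
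\end{proof}

\subsection{Proof of Theorem \ref{thmc}}

\noindent\textbf{Step 1: the doubling time of the energy.}
Let $H_0=\max\{1,2C_*/L_0\}$ and $H\ge H_0$. Suppose that $-2H\le E\le-H$ on an interval $[t_1,t_1+\tau]\subset[0,T^*)$. By \eqref{energy}, the integral of $\Dis$ over this interval is at most $H$. Proposition \ref{virial} with $L=2C_*/H$ gives
\[
\frac H2+\frac12\cK\le-J'+CH^{-\sigma}\Dis.
\]
Multiply by $\xi^2$, where $\xi(t)=\sin(\pi(t-t_1)/\tau)$, and integrate over the interval:
\begin{align*}
\frac{H\tau}{4}+\frac12\int_{t_1}^{t_1+\tau}\xi^2\cK\,dt&\le CH^{1-\sigma}+C\int_{t_1}^{t_1+\tau}|\xi\xi'|(1+\cK^{1/2})\,dt\\
&\le CH^{1-\sigma}+\frac12\int_{t_1}^{t_1+\tau}\xi^2\cK\,dt+\frac C\tau.
\end{align*}
Hence $\tau\le C(H^{-\sigma}+H^{-1/2})\le CH^{-\sigma}$.

\medskip\noindent\textbf{Step 2: blow-up.}
Let $E(0)\le-H_0$. The energy is finite, continuous and nonincreasing on $[0,T^*)$. So the sets
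\[
\{t:\ 2^n|E(0)|\le-E(t)\le2^{n+1}|E(0)|\},\qquad n=0,1,2,\dots,
\]
are intervals that cover $[0,T^*)$. By Step 1,
\[
T^*\le C\sum_{n\ge0}\big(2^n|E(0)|\big)^{-\sigma}\le C|E(0)|^{-\sigma}.
\]
Proposition \ref{criterion} now shows that the density is unbounded as $t\uparrow T^*$.

\medskip\noindent\textbf{Step 3: data with very negative energy.}
For a nonzero radial function $0\le\varrho\in C_c^\infty(\mathbb R^3)$, let $M[\varrho]$, $\cU[\varrho]$ and $\cW[\varrho]$ be the corresponding integrals over $0<r<\infty$. For $\gamma=\frac43$, set
\begin{equation}\label{ch}
M_{\rm ch}=\inf\{M[\varrho]:\ \cU[\varrho]<\cW[\varrho]\}.
\end{equation}
This is finite, since $\cU$ and $\cW$ are homogeneous in $\varrho$ of degrees $\frac43$ and $2$.

Fix $\varrho$ with $M[\varrho]<M$. If $\gamma=\frac43$ and $M>M_{\rm ch}$, choose it so that also $\cU[\varrho]<\cW[\varrho]$. For small $\delta>0$, put
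\[
\bu_0=0,\qquad\rho_0(r)=\delta^{-3}\varrho(r/\delta)+\frac{3(M-M[\varrho])}{R^3}.
\]
These data are smooth and have mass $M$. They are admissible, because $\rho_0$ is positive, $\rho_0$ is constant near $r=R$, and $f(R,0)=0$. The functional $\cW$ is monotone in the density. Together with \eqref{W} and Minkowski's inequality, this gives
\[
E(0)\le(1+o(1))\,\delta^{-3(\gamma-1)}\,\cU[\varrho]-\delta^{-1}\cW[\varrho]+\frac{M^2}{R}\longrightarrow-\infty\qquad\text{as }\delta\to0.
\]
Since $H_0$ does not depend on $\delta$, the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{BD} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.

\bibitem{BDL} D. Bresch, B. Desjardins, C.-K. Lin, On some compressible fluid models: Korteweg, lubrication, and shallow water systems, \emph{Comm. Partial Differential Equations} 28 (2003), 843--868.

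\bibitem{CLZ} G.-Q. G. Chen, L. Liu, S. Zhu, Development of implosions of solutions to the three-dimensional degenerate compressible Navier--Stokes equations, arXiv:2603.10141.

\bibitem{CZZ1} G.-Q. G. Chen, J. Zhang, S. Zhu, preprint, arXiv:2512.18545.

\bibitem{CZZ2} G.-Q. G. Chen, J. Zhang, S. Zhu, Global regular solutions of the compressible Navier--Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry, arXiv:2605.17121.

\bibitem{FHL} J. Fan, X. Huang, M. Lei, Global existence of classical solutions for the multi-dimensional compressible Navier--Stokes--Poisson equations on solid balls for arbitrary spherically symmetric large initial data, arXiv:2604.08946.

\bibitem{GW} P. Goldreich, S. Weber, Homologously collapsing stellar cores, \emph{Astrophys. J.} 238 (1980), 991--997.

\bibitem{GH} Y. Gu, X. Huang, Global spherically symmetric classical solutions for arbitrary large initial data of the multi-dimensional non-isentropic compressible Navier--Stokes equations, arXiv:2512.24799.

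\bibitem{GHJ} Y. Guo, M. Had\v zi\'c, J. Jang, Continued gravitational collapse for Newtonian stars, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 431--552.

\bibitem{GHJS} Y. Guo, M. Had\v zi\'c, J. Jang, M. Schrecker, Gravitational collapse for polytropic gaseous stars: self-similar solutions, \emph{Arch. Ration. Mech. Anal.} 246 (2022), 957--1066.

\bibitem{Has} B. Haspot, Existence of global strong solution for the compressible Navier--Stokes equations with degenerate viscosity coefficients in 1D, \emph{Math. Nachr.} 291 (2018), 2188--2203.

\bibitem{HL} X. Huang, B. Li, Sharp sign criterion for global existence and blow-up of strong solutions with arbitrarily large initial data in the 3D spherically symmetric compressible Navier--Stokes equations, arXiv:2609.11304.

\bibitem{HMZ} X. Huang, W. Meng, X. Zhang, On global classical and weak solutions with arbitrary large initial data to the multi-dimensional viscous Saint-Venant system and compressible Navier--Stokes equations subject to the BD entropy condition under spherical symmetry, arXiv:2512.15029.

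\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{Lei} Q. Lei, Global well-posedness of classical solutions to the multi-dimensional degenerate compressible Navier--Stokes equations with large spherically symmetric initial data, arXiv:2604.18306.

\bibitem{LL} Q. Lei, Z. Liang, Finite-time vanishing of vacuum and large-time behavior of the multi-dimensional degenerate compressible Navier--Stokes equations with large spherically symmetric initial data, arXiv:2609.37860.

\bibitem{Li} K. Li, Global strong solutions and large-time behavior for radial compressible Navier--Stokes flow with density-dependent viscosities on a disk and in the plane, arXiv:2611.27108.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.

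\bibitem{OT} T. Ogawa, Y. Tsutsumi, Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation, \emph{J. Differential Equations} 92 (1991), 317--330.

\bibitem{YY} L. H. Yeung, M. Yuen, Analytical solutions to the Navier--Stokes--Poisson equations with density-dependent viscosity and with pressure, arXiv:1005.0729.

\end{thebibliography}

\end{document}
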